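\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\AI}{\mathbf{AI}}
\newcommand{\POI}{\mathbf{POI}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\mathrm{dom}}

\begin{document}
\title[Divisors of aperiodic inverse monoids]{Partially defined actions and divisors of aperiodic inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is decidable whether a finite monoid divides a finite aperiodic inverse monoid, and that this problem is PSPACE-complete. We also prove that membership is decidable in the pseudovariety generated by the monoids of order-preserving partial bijections of finite chains. Both results follow from a single criterion, stated in terms of the right Cayley graph, for a monoid to be covered by an action of a free monoid by partial bijections of a prescribed kind. The cover is built by gluing actions along single letters. An example shows that it is not enough to inspect the actions on the individual $\R$-classes.
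\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

A finite monoid divides a finite inverse monoid if and only if its idempotents commute. This theorem of Ash \cite{Ash} is one of the basic results on pseudovarieties, see \cite{Alm,RS}. Its aperiodic analogue is false: Higgins and Margolis \cite{HM} constructed finite aperiodic semigroups with commuting idempotents which divide no finite aperiodic inverse semigroup. So the pseudovariety $\AI$ generated by the finite aperiodic inverse monoids is smaller than the obvious candidate, and one is left with the question whether its membership problem is decidable. The members of $\AI$ can be enumerated, but the definition gives no bound on the size of the inverse monoid to be looked for. The same question arises for the pseudovariety $\POI$ generated by the monoids of order-preserving partial bijections of finite chains. Cowan and Reilly \cite{CR} described the pseudovariety of \emph{inverse} semigroups generated by these monoids, and Fernandes \cite{F} studied their arbitrary divisors in connection with Pin's problem on order-preserving transformations. To the best of our knowledge, no algorithm was known for either $\AI$ or $\POI$.

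We answer both questions in the affirmative. Theorem \ref{th:main} shows that a monoid belongs to $\AI$ precisely when three conditions hold. Its idempotents must commute, and its actions on the regular $\R$-classes must generate aperiodic inverse monoids. In addition, every chain of $\R$-classes in the right Cayley graph which leads to a non-regular element must have an aperiodic quotient that is not strongly connected. The examples of Higgins and Margolis violate the second condition, and we show that the third one does not follow from the other two. The same theorem, with order-preserving actions in place of aperiodic ones, describes $\POI$. The graphs to be tested have at most as many vertices as the monoid has elements. We deduce in Theorem \ref{th:complexity} that membership in $\AI$ is PSPACE-complete, and that membership in $\POI$ is NP-hard and lies in $\Pi_2^p$.

The approach resembles a construction in Kudryavtseva's work on restriction semigroups \cite{K}. There a monoid is covered by means of a \emph{partially defined action} of a free monoid, that is, a homomorphism into a monoid of partial maps. The action is then enlarged by attaching new points where a letter is undefined, and freeness is used to show that injectivity and order survive the enlargement. Our construction has a similar, finite step. Along an undefined letter we attach a second finite action, and we determine a condition under which aperiodicity and order survive. This allows us to cut two words with the same action into corresponding pieces and to compare the pieces separately. The use of the actions on regular $\R$-classes together with Ramsey's theorem goes back to Ash \cite{Ash}. Our lower bounds combine a version of the construction from \cite{HM} with hardness results from \cite{BMMW} and \cite{Op}.

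Recent work on partial bijections, such as the solution of the $F$-inverse cover problem and the strengthenings of Ash's inevitability theorem in \cite{ABO1,ABO2}, or the study of extensions with prescribed primes in \cite{EG}, proceeds by extending partial bijections to elements of finite groups. This tool is not available when all subgroups have to be trivial. We also point out that problems of this kind can be undecidable even when the underlying class of groups is decidable \cite{AS}.

\section{Preliminaries}\label{s:prel}

\subsection{Finite monoids}
Apart from free monoids, all monoids are finite. We refer to \cite{Alm,RS} for the facts recalled here. A monoid \emph{divides} another one if it is a homomorphic image of a submonoid of the latter. The \emph{pseudovariety} generated by a class of monoids consists of the divisors of finite direct products of its members. A monoid is \emph{aperiodic} if its subgroups are trivial or, equivalently, if $x^n=x^{n+1}$ for all $x$ and all large $n$.

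An element $x$ of a monoid $M$ is \emph{regular} if $x\in xMx$. Green's relations $\R$ and $\mathcal J$ are given by $xM=yM$ and $MxM=MyM$, respectively. If one element of a $\mathcal J$-class is regular then all of them are. An $\R$-class consists of regular elements if and only if it contains an idempotent. Idempotents lift to idempotents along surjective homomorphisms. The minimum ideal of a monoid with commuting idempotents is a group. In particular, an aperiodic monoid with commuting idempotents has a zero element.

Maps act on the right. We write $\mathcal I(V)$ for the inverse monoid of all partial bijections of a set $V$. Its idempotents are the partial identity maps, and they commute. By the Wagner--Preston theorem \cite{L}, every finite inverse monoid is isomorphic to an inverse submonoid of some $\mathcal I(V)$ with $V$ finite. The monoid of order-preserving partial bijections of an $n$-element chain is denoted by $\mathcal{POI}_n$.

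Throughout the paper, $M$ is a finite monoid, $A$ is a finite alphabet, and $u\mapsto[u]$ is a surjective homomorphism $A^*\to M$. We call $[u]$ the \emph{value} of the word $u$.

\subsection{Graphs and partially defined actions}
A \emph{graph} consists of a finite non-empty set $V$ of vertices and a set of edges $(p,a,q)\in V\times A\times V$. Such an edge leads from $p$ to $q$ and has label $a$. A \emph{path} follows edges forwards, so its label is a word in $A^*$. A \emph{walk} may also follow an edge labelled $a$ backwards, reading $a^{-1}$. A graph is \emph{strongly connected} if there is a path from every vertex to every vertex.

A \emph{subgraph} is obtained by deleting some edges and vertices. A \emph{morphism} $\pi$ is a map of vertices which takes edges to edges with the same label. Its \emph{image} is the subgraph formed by the images of the vertices and of the edges. The \emph{product} $\Gamma\times\Delta$ has the edge $((p,q),a,(p',q'))$ whenever $(p,a,p')$ and $(q,a,q')$ are edges of $\Gamma$ and $\Delta$. The empty product is the graph $\one$ with one vertex and a loop for each letter.

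A graph $\Gamma$ is \emph{injective} if distinct edges with the same label have distinct initial vertices and distinct terminal vertices. Each letter then induces a partial bijection of $V$, and we get a homomorphism
$$\tau_\Gamma\colon A^*\to\mathcal I(V).$$
Thus injective graphs are the same as partially defined actions, in the sense of \cite{K}, of $A^*$ on finite sets by partial bijections. For a word $w$ over $A\cup A^{-1}$ we denote by $p\cdot w$ the end of the walk from $p$ with label $w$, if there is such a walk. For $u,v\in A^*$ we write $u\equiv_\Gamma v$ if $\tau_\Gamma(u)=\tau_\Gamma(v)$. We say that $\Gamma$ \emph{covers} $M$ if
$$u\equiv_\Gamma v \ \text{ implies }\ [u]=[v].$$

\subsection{The Cayley graph}
The \emph{Cayley graph} of $M$ has vertex set $M$ and edges $(x,a,x[a])$. It need not be injective. Its strongly connected components are the $\R$-classes of $M$. For an $\R$-class $R$, let $\Gamma(R)$ be the subgraph formed by $R$ and all edges between elements of $R$.

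A word $u$ labels a path from $1$ to $[u]$. The edges of this path which join distinct $\R$-classes are called its \emph{transition edges}. We define $\Lambda(u)$ to be the union of the transition edges and of the graphs $\Gamma(R)$, where $R$ runs through the $\R$-classes met by the path. So $\Lambda(u)$ is a sequence of strongly connected graphs, each joined to the next one by a single edge. It contains the path and has at most $|M|$ vertices.

\begin{lemma}\label{lem:lambda}
Let $\pi$ be a morphism from $\Lambda(u)$ to an injective graph, and let $D$ be its image.
\begin{enumerate}
\item If $u=xyz$ and $[y]$ is an idempotent, then $\pi([x])=\pi([xy])$.
\item If the image of every transition edge lies on a closed path of $D$, then $D$ is strongly connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The word $y$ labels a path from $[x]$ to $[xy]$ in $\Lambda(u)$. It also labels a closed path at $[xy]$. The latter stays in one $\R$-class, so it lies in $\Lambda(u)$ as well. Hence $\pi([x])\cdot y=\pi([xy])=\pi([xy])\cdot y$, and the claim follows by injectivity.

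(2) The other edges lie on closed paths already in $\Lambda(u)$. So every edge of $D$ lies on a closed path. It remains to note that every vertex of $D$ can be reached from $\pi(1)$.
\end{proof}

\section{Classes of partially defined actions}\label{s:classes}

\subsection{Aperiodic and orderable graphs}
We call a graph $\Gamma$ \emph{aperiodic} if it is injective and the inverse submonoid of $\mathcal I(V)$ generated by $\tau_\Gamma(A)$ is aperiodic. A partial bijection $x$ of a finite set satisfies $x^n=x^{n+1}$ for large $n$ exactly when it has no cycle of length at least two. Therefore an injective graph is aperiodic if and only if
\begin{equation}\label{eq:aper}
p\cdot w^n=p \ \text{ implies }\ p\cdot w=p
\end{equation}
for all vertices $p$, all $n\geq1$ and all words $w$ over $A\cup A^{-1}$. It is essential that inverse letters are allowed here.

We call a graph \emph{orderable} if it is injective and its vertices admit a linear order such that $p<q$ implies $p\cdot a<q\cdot a$ whenever $a\in A$ and both sides are defined. The inverse letters then preserve the order too, so orderable graphs are aperiodic.

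\begin{lemma}\label{lem:cover}\mbox{}
\begin{enumerate}
\item $M\in\AI$ if and only if $M$ is covered by an aperiodic graph.
\item $M\in\POI$ if and only if $M$ is covered by an orderable graph.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Gamma$ covers $M$ then $M$ is a homomorphic image of $\tau_\Gamma(A^*)$. This proves the `if' parts.

For the converse, note that direct products of aperiodic inverse monoids are aperiodic inverse monoids, and that $\mathcal{POI}_m\times\mathcal{POI}_n$ embeds into $\mathcal{POI}_{m+n}$. So $M$ is a homomorphic image of a submonoid $N$ of $I$, where $I$ is an aperiodic inverse submonoid of some $\mathcal I(V)$ in case (1), and $I=\mathcal{POI}_n$ in case (2). Let each letter $a$ act as an element of $N$ which is mapped to $[a]$. The resulting graph has the required properties.
\end{proof}

\subsection{Gluing along a letter}
Let $\Gamma_1$ and $\Gamma_2$ be disjoint graphs, and let $b=(s,a,s')$, where $s$ is a vertex of $\Gamma_1$, $s'$ is a vertex of $\Gamma_2$ and $a\in A$. We denote by $\Gamma_1\cup_b\Gamma_2$ the union of $\Gamma_1$, $\Gamma_2$ and the edge $b$. We call $b$ the \emph{bridge}, and $\Gamma_1$, $\Gamma_2$ the \emph{sides}. A morphism defined on $\Gamma_1\cup_b\Gamma_2$ is \emph{separating} if the images of the two sides have no common vertex.

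A class $\K$ of aperiodic graphs, closed under isomorphism, is called \emph{admissible} if it satisfies the following axioms.
\begin{enumerate}
\item[(K1)] $\K$ contains $\one$ and is closed under subgraphs, finite products and finite disjoint unions.
\item[(K2)] If $\Gamma_1,\Gamma_2\in\K$ and $\Gamma_1\cup_b\Gamma_2$ has a separating morphism to a member of $\K$, then $\Gamma_1\cup_b\Gamma_2\in\K$.
\end{enumerate}

\begin{proposition}\label{prop:adm}
The class of aperiodic graphs and the class of orderable graphs are admissible.
\end{proposition}

\begin{proof}
For aperiodic graphs, (K1) follows from \eqref{eq:aper}. For orderable graphs, we order products lexicographically and place the parts of a disjoint union one after another.

To verify (K2), let $\Gamma=\Gamma_1\cup_b\Gamma_2$ with $b=(s,a,s')$, and let $\pi\colon\Gamma\to D$ be separating, where $\Gamma_1$, $\Gamma_2$ and $D$ are injective. If $\Gamma_1$ had an edge $(s,a,t)$, we would have $\pi(t)=\pi(s')$, which is impossible. Similarly, $\Gamma_2$ has no edge $(t,a,s')$. Hence $\Gamma$ is injective.

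Suppose that $\Gamma_1$, $\Gamma_2$ and $D$ are aperiodic. Let $p\cdot w^n=p$ in $\Gamma$ and put $q=p\cdot w$. Then $\pi(q)=\pi(p)$ by \eqref{eq:aper} for $D$. The word $w^n$ labels closed walks at $p$ and at $q$, and these have the same image in $D$. Since $\pi$ is separating, the two walks are on the same side at every moment. If one of them crosses the bridge, then the other one crosses it at the same step and in the same direction. In this case they meet, and $p=q$ by injectivity. Otherwise the walk at $p$ lies in one side, and $p=q$ by \eqref{eq:aper} for that side.

Suppose that $\Gamma_1$, $\Gamma_2$ and $D$ are orderable, and fix suitable orders on them. Put $p<q$ in $\Gamma$ if either $\pi(p)<\pi(q)$, or $\pi(p)=\pi(q)$ and $p<q$ in the side which contains both vertices. This is a linear order. Let $p<q$ and let $c$ be a letter defined at $p$ and at $q$. If $\pi(p)<\pi(q)$ then $\pi(p\cdot c)<\pi(q\cdot c)$. If $\pi(p)=\pi(q)$ then $\pi(p\cdot c)=\pi(q\cdot c)$, so $p\cdot c$ and $q\cdot c$ lie on the same side. The two edges cannot both be the bridge, so they lie in the side containing $p$ and $q$. In both cases $p\cdot c<q\cdot c$.
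\end{proof}

\section{Monoids covered by an aperiodic action}\label{s:nec}

Let $\K$ be an admissible class. We consider the following conditions on $M$.
\begin{enumerate}
\item[(C1)] The idempotents of $M$ commute.
\item[(C2)] $\Gamma(R)\in\K$ for every regular $\R$-class $R$.
\item[(C3)] For every word $u$ with non-regular value, there is a morphism from $\Lambda(u)$ to a member of $\K$ whose image is not strongly connected.
\end{enumerate}
We first show that they hold whenever $M$ is covered by a member of $\K$. Aperiodicity enters through the next lemma.

\begin{lemma}\label{lem:loop}
Let $\Delta$ be an aperiodic graph, $R$ an $\R$-class of $M$ and $x\in R$. There is a word $z$ with the following properties.
\begin{enumerate}
\item $x[z]=x$, and $\tau_\Delta(z)$ is a partial identity map.
\item For every $p\in\dom\,\tau_\Delta(z)$ there is a morphism $f_p\colon\Gamma(R)\to\Delta$ such that $f_p(x[w])=p\cdot w$ whenever $x[w]\in R$.
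\end{enumerate}
\end{lemma}

\begin{proof}
The set $Z=\{\tau_\Delta(w)\colon w\in A^*,\ x[w]=x\}$ is an aperiodic monoid with commuting idempotents, so it has a zero element. Choose $z$ with $x[z]=x$ such that $\tau_\Delta(z)$ is this zero. Then (1) holds. For $p\in\dom\,\tau_\Delta(z)$ and any word $w$ with $x[w]=x$ we have
\begin{equation}\label{eq:fix}
p\cdot w=p\cdot zw=p\cdot z=p.
\end{equation}
Let $y\in R$, and choose a word $r$ with $y[r]=x$. If $x[w]=y$ then $p\cdot wr=p$ by \eqref{eq:fix}. So $p\cdot w$ is defined, and it does not depend on the choice of $w$, since $r$ acts injectively. We put $f_p(y)=p\cdot w$. If $(y,a,y')$ is an edge of $\Gamma(R)$ then $f_p(y')=p\cdot wa=f_p(y)\cdot a$. Hence $f_p$ is a morphism.
\end{proof}

\begin{proposition}\label{prop:nec}
If $M$ is covered by a member of $\K$, then (C1), (C2) and (C3) hold.
\end{proposition}

\begin{proof}
Let $\Delta\in\K$ cover $M$, and write $\tau=\tau_\Delta$. Since $M$ is a homomorphic image of $\tau(A^*)$, whose idempotents commute, we have (C1).

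Let $R$ be an $\R$-class and $x\in R$. Take $z$ as in Lemma \ref{lem:loop} and put $P=\dom\,\tau(z)$. The morphisms $f_p$ combine into a morphism $f\colon\Gamma(R)\to\Delta^P$. Suppose that $x[w],x[w']\in R$ have the same image under $f$. Then $p\cdot w=p\cdot w'$ for all $p\in P$, that is, $\tau(zw)=\tau(zw')$. It follows that $[zw]=[zw']$ and
$$x[w]=x[zw]=x[zw']=x[w'].$$
Thus $\Gamma(R)$ is isomorphic to a subgraph of $\Delta^P$, and (C2) follows from (K1).

Now let $[u]$ be non-regular. Write $u=u_0a_1u_1\cdots a_ku_k$, where the displayed letters correspond to the transition edges. Put $x_0=1$ and $x_i=[u_0a_1\cdots u_{i-1}a_i]$ for $i\geq 1$. Let $R_i$ be the $\R$-class of $x_i$, and let $z_i$ be the word given by Lemma \ref{lem:loop} for $x_i$. The word
$$t=z_0u_0\,a_1\,z_1u_1\cdots a_k\,z_ku_k$$
satisfies $[t]=[u]$, because $x_i[z_i]=x_i$ for all $i$. Put $P=\dom\,\tau(t)$.

For $p\in P$, let $p_i$ be the vertex reached from $p$ by the prefix of $t$ which precedes $z_i$. Then $p_i\cdot z_i=p_i$, and Lemma \ref{lem:loop} gives a morphism $\Gamma(R_i)\to\Delta$ with $x_i\mapsto p_i$ and $x_i[u_i]\mapsto p_i\cdot u_i$. Since $p_i\cdot u_ia_{i+1}=p_{i+1}$ for $i<k$, these morphisms together form a morphism $g_p\colon\Lambda(u)\to\Delta$ with
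$$g_p(1)=p,\qquad g_p([u])=p\cdot t.$$
Consider $g=(g_p)_{p\in P}\colon\Lambda(u)\to\Delta^P$. If its image were strongly connected, some word $y\in A^*$ would label a path from $g([u])$ to $g(1)$. We would have $p\cdot ty=p$ for all $p\in P$. This gives $\tau(tyt)=\tau(t)$ and hence $[u][y][u]=[u]$, a contradiction. So (C3) holds.
\end{proof}

\begin{example}\label{ex:indep}
We show that (C3) does not follow from (C1) and (C2) when $\K$ is the class of aperiodic graphs. Let $G$ be the injective graph on $\{1,\dots,6\}$ given by
$$a\colon 1\mapsto6,\ 2\mapsto3,\ 5\mapsto4;\qquad b\colon 3\mapsto4,\ 6\mapsto6;\qquad c\colon 1\mapsto2,\ 5\mapsto1;\qquad d\colon4\mapsto5,$$
and let $M=\tau_G(A^*)$ with $A=\{a,b,c,d\}$. Then (C1) holds.

The strongly connected components of $G$ are the graph $G_1$ on $\{1,\dots,5\}$ and the vertex $6$ with its loop. The latter is aperiodic. Outside the diagonal, $G_1\times G_1$ has only four edges, and they are pairwise disjoint. If $p\cdot w^n=p$ and $p\cdot w\neq p$ in $G_1$, then $w^n$ labels a closed walk at $(p,p\cdot w)$ in this forest. So $w$ is trivial in the free group and $p\cdot w=p$, a contradiction. Thus $G_1$ is aperiodic. The elements of an $\R$-class $R$ have a common domain $P$, and $x\mapsto(px)_{p\in P}$ embeds $\Gamma(R)$ into $G^P$. The image is strongly connected, so it lies in a product of components of $G$. Hence (C2) holds.

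The word $y=cabdc$ acts as the identity map of $\{1\}$, and $u=ya$ acts as the map $1\mapsto6$. No word takes $6$ to $1$, so $[u]$ is non-regular. The six maps $1\mapsto i$ form a copy of $G$ in $\Lambda(u)$, whose vertices we again denote by $i$. Let $\pi$ be a morphism from $\Lambda(u)$ to an aperiodic graph. The word $aba^{-1}c$ interchanges $1$ and $2$ in this copy, so $\pi(1)=\pi(2)$. Applying $a$ we get $\pi(6)=\pi(3)$. Therefore the image of the last transition edge $(1,a,6)$ lies on a closed path. So do the images of the other transition edges, by Lemma \ref{lem:lambda}(1) applied to $y$. By Lemma \ref{lem:lambda}(2) the image of $\pi$ is strongly connected. Thus (C3) fails, and $M\notin\AI$.
\end{example}

\section{Construction of a cover}\label{s:cover}

We now show that there are no further obstructions.

\begin{theorem}\label{th:main}
Let $\K$ be an admissible class. The monoid $M$ is covered by a member of $\K$ if and only if it satisfies (C1), (C2) and (C3). In particular:
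\begin{enumerate}
\item $M\in\AI$ if and only if these conditions hold for the class of aperiodic graphs;
\item $M\in\POI$ if and only if they hold for the class of orderable graphs.
\end{enumerate}
\end{theorem}

Statements (1) and (2) follow from the first assertion by Lemma \ref{lem:cover} and Proposition \ref{prop:adm}. In view of Proposition \ref{prop:nec}, what has to be done is to construct a cover. We assume (C1), (C2) and (C3) until the end of the section.

A position in a word $u$ is called \emph{exposed} if it does not lie in any factor of $u$ whose value is an idempotent. Let $\nu(u)$ be the number of exposed positions. By Ramsey's theorem there is a number $N$ such that every colouring of the pairs of an $N$-element set with $|M|$ colours has a monochromatic triangle.

\begin{lemma}\label{lem:ramsey}
$\nu(u)<N$ for every word $u$.
\end{lemma}

\begin{proof}
Suppose that there are $N$ exposed positions. Colour a pair $i<j$ of them by the value of the factor occupying the positions $i,\dots,j-1$. The colour $e$ of a monochromatic triangle $i<j<l$ satisfies $ee=e$. So position $i$ lies in a factor with idempotent value, a contradiction.
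\end{proof}

\begin{lemma}\label{lem:split}
Let $[u]$ be non-regular. There is a graph $D=D_1\cup_bD_2$ in $\K$ with at most $|M|$ vertices, in which $u$ labels a path from $D_1$ to $D_2$ that crosses the bridge at an exposed position. In particular, $\nu(u)\geq1$.
\end{lemma}

\begin{proof}
Take a morphism $\pi$ as in (C3) and let $D$ be its image. Then $D\in\K$ by (K1), and $D$ has at most $|M|$ vertices. By Lemma \ref{lem:lambda}(2) there is a transition edge $b'$ whose image $b$ lies on no closed path of $D$.

We have $\Lambda(u)=\Lambda_1\cup_{b'}\Lambda_2$, where $1$ lies in $\Lambda_1$ and $[u]$ lies in $\Lambda_2$. There is a path from every vertex of $\Lambda_1$ to the initial vertex of $b'$, and a path from the terminal vertex of $b'$ to every vertex of $\Lambda_2$. A common vertex of the images $D_1$ and $D_2$ of $\Lambda_1$ and $\Lambda_2$ would therefore yield a closed path through $b$. Hence $D=D_1\cup_bD_2$.

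The word $u$ labels a path from $\pi(1)$ to $\pi([u])$, which crosses $b$ exactly once. By Lemma \ref{lem:lambda}(1), the part of this path corresponding to a factor with idempotent value is closed, so it does not contain $b$.
\end{proof}

The next lemma is the gluing step. It says that, at the cost of enlarging the action, two words with the same action can be cut at matching places.

\begin{lemma}\label{lem:cut}
For every $\Delta\in\K$ there is $\Delta^+\in\K$ such that $u\equiv_{\Delta^+}v$ implies the following.
\begin{enumerate}
\item $u\equiv_\Delta v$.
\item If $[u]$ is non-regular, then $u=u'au''$ and $v=v'av''$ for some letter $a$, where
$$u'\equiv_\Delta v',\qquad u''\equiv_\Delta v'',\qquad \nu(u')+\nu(u'')<\nu(u).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\Delta$ by its disjoint union with $\one$, we may assume that $\Delta$ has a vertex $o$ fixed by all letters. Let $D=D_1\cup_bD_2$ be a member of $\K$ with at most $|M|$ vertices, where $b=(s,a,s')$. For vertices $q,q'$ of $\Delta$ we put
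$$D(q,q')=(D_1\times\Delta)\cup_{b'}(D_2\times\Delta),\qquad\text{where } b'=\bigl((s,q),a,(s',q')\bigr).$$
Both sides belong to $\K$ by (K1), and the first projection is a separating morphism to $D$. So $D(q,q')\in\K$ by (K2). Up to isomorphism there are finitely many choices of $D_1$, $D_2$, $b$, $q$ and $q'$. Let $\Delta^+$ be the disjoint union of $\Delta$ and all the resulting graphs $D(q,q')$. Then $\Delta^+\in\K$, and (1) holds.

Let $u\equiv_{\Delta^+}v$ with $[u]$ non-regular. Take $D$ as in Lemma \ref{lem:split}. Let the path labelled $u$ lead from $p_1$ to $p_2$, and let $u=u'au''$ be the factorization at the position where it crosses $b$. This position is exposed, so every factor of $u$ with idempotent value lies within $u'$ or within $u''$. Hence $\nu(u)=\nu(u')+\nu(u'')+1$.

In $D(o,o)$ we have $(p_1,o)\cdot u=(p_2,o)$, and therefore $(p_1,o)\cdot v=(p_2,o)$. So $v$ labels a path from $p_1$ to $p_2$ in $D$. This path crosses $b$ exactly once, which gives a factorization $v=v'av''$.

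Let $p,q$ be vertices of $\Delta$. A path labelled $u$ in $D(q,q')$ which starts over $p_1$ projects to the path labelled $u$ from $p_1$ in $D$. So it has to cross the bridge immediately after reading $u'$. Consequently,
\begin{align*}
(p_1,p)\cdot u=(p_2,o)\ \text{ in } D(q,o)\quad&\text{if and only if}\quad p\cdot u'=q\ \text{ in }\Delta,\\
(p_1,o)\cdot u=(p_2,p)\ \text{ in } D(o,q)\quad&\text{if and only if}\quad q\cdot u''=p\ \text{ in }\Delta.
\end{align*}
The same equivalences hold with $v,v',v''$ in place of $u,u',u''$. Since $u$ and $v$ act in the same way on $D(q,o)$ and on $D(o,q)$, and $p,q$ are arbitrary, we obtain $u'\equiv_\Delta v'$ and $u''\equiv_\Delta v''$.
\end{proof}

Let $\Delta_0$ be the disjoint union of the graphs $\Gamma(R)$ over all regular $\R$-classes $R$. It belongs to $\K$ by (C2) and (K1). Put $\Delta_{r+1}=\Delta_r^+$ and write $\equiv_r$ for $\equiv_{\Delta_r}$. By Lemma \ref{lem:cut}(1), $u\equiv_{r+1}v$ implies $u\equiv_rv$.

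\begin{lemma}\label{lem:pieces}\mbox{}
\begin{enumerate}
\item If $u\equiv_0v$ and both $[u]$ and $[v]$ are regular, then $[u]=[v]$.
\item If $r\geq 0$ and $u\equiv_{r+\nu(u)}v$, then there are letters $a_1,\dots,a_k$, where $k\geq0$, and factorizations
$$u=u_0a_1u_1\cdots a_ku_k,\qquad v=v_0a_1v_1\cdots a_kv_k$$
such that $[u_i]$ is regular and $u_i\equiv_rv_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e$ and $f$ be idempotents in the $\R$-classes of $[u]$ and $[v]$, respectively. Since $e[u]=[u]$, the word $u$ labels a path from $e$ to $[u]$ in $\Delta_0$. Then so does $v$, whence $e[v]=[u]$. By symmetry, $f[u]=[v]$. Using (C1) we get
$$[v]=f[u]=fe[u]=ef[u]=e[v]=[u].$$

(2) We use induction on $\nu(u)$. If $[u]$ is regular, take $k=0$. Otherwise $\nu(u)\geq1$ by Lemma \ref{lem:split}. Lemma \ref{lem:cut} gives $u=u'au''$ and $v=v'av''$, where $u'\equiv_{r+\nu(u)-1}v'$ and $u''\equiv_{r+\nu(u)-1}v''$. Since $\nu(u')$ and $\nu(u'')$ are at most $\nu(u)-1$, the induction hypothesis applies to both pairs, and we concatenate the resulting factorizations.
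\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For a word $u$, let $d(u)$ be the number of elements $m\in M$ such that $[u]\in MmM$. If $y$ is a factor of $u$ then $d(y)\leq d(u)$. If, moreover, $[y]$ is regular and $[u]$ is not, then the inequality is strict. Indeed, these two elements are not $\mathcal J$-related, so $[u]$ is counted in $d(u)$ but not in $d(y)$.

We prove by induction on $n$ that
\begin{equation}\label{eq:ind}
d(u)+d(v)\leq n\ \text{ and }\ u\equiv_{Nn}v\quad\text{imply}\quad[u]=[v].
\end{equation}
For $n=0$ there is nothing to prove, since $d(u)\geq1$. Let $n\geq1$. If both values are regular, Lemma \ref{lem:pieces}(1) applies. Otherwise we may assume, by symmetry, that $[u]$ is non-regular. By Lemma \ref{lem:ramsey} we can apply Lemma \ref{lem:pieces}(2) with $r=N(n-1)$. For the factors it provides we have $u_i\equiv_{N(n-1)}v_i$, $d(u_i)<d(u)$ and $d(v_i)\leq d(v)$. By the induction hypothesis, $[u_i]=[v_i]$ for all $i$. Hence $[u]=[v]$.

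Taking $n=2|M|$ in \eqref{eq:ind}, we conclude that the graph $\Delta_{2N|M|}\in\K$ covers $M$.
\end{proof}

\section{The membership problem}\label{s:member}

In this section a monoid is given by its multiplication table, and we take $A=M$ with $[m]=m$. For the lower bounds we need two known results.

\begin{theorem}\label{th:known}\mbox{}
\begin{enumerate}
\item {\rm(Birget, Margolis, Meakin and Weil \cite{BMMW})} It is PSPACE-complete to decide whether a given injective graph is aperiodic.
\item {\rm(Opatrn\'y \cite{Op})} Given a finite set and a list of triples $(p,q,r)$ of distinct elements of it, it is NP-complete to decide whether the set has a linear order in which $q$ lies between $p$ and $r$ for every listed triple.
\end{enumerate}
\end{theorem}

Part (1) is stated in \cite{BMMW} as the aperiodicity problem for the transition monoids of inverse automata. We transfer these results from graphs to monoids by a version of the construction of Higgins and Margolis \cite{HM}.

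Let $\Delta$ be an injective graph over an alphabet $B$ with vertex set $Q$. Let $Q'=\{q'\colon q\in Q\}$ be a disjoint copy of $Q$. We define the following partial bijections of $Q\cup Q'$, all with domain contained in $Q$:
$$\iota\colon q\mapsto q',\qquad \overline a\colon q\mapsto(q\cdot a)'\quad(a\in B).$$
The product of any two of these maps is empty. So together with the identity map and all partial bijections of rank at most one they form a monoid $M(\Delta)$. It has at most $4|Q|^2+|B|+3$ elements, and its table can be computed in polynomial time.

\begin{lemma}\label{lem:hm}\mbox{}
\begin{enumerate}
\item $M(\Delta)\in\AI$ if and only if $\Delta$ is aperiodic.
\item $M(\Delta)\in\POI$ if and only if $\Delta$ is orderable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline\Delta$ be the graph over the alphabet $M(\Delta)$ given by the action on $Q\cup Q'$. It covers $M(\Delta)$. The maps of rank one with a fixed domain form a regular $\R$-class $R$, and $\Gamma(R)$ is isomorphic to $\overline\Delta$. By Lemma \ref{lem:cover} and condition (C2), the monoid $M(\Delta)$ belongs to $\AI$ (to $\POI$) if and only if $\overline\Delta$ is aperiodic (orderable).

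The word $\overline a\,\iota^{-1}$ acts on $Q$ as $a$ does. So if $\overline\Delta$ is aperiodic or orderable, then so is $\Delta$. If $\Delta$ is orderable, we order $Q'$ as a copy of $Q$ and place it after $Q$. All elements of $M(\Delta)$ preserve this order.

Finally, let $\Delta$ be aperiodic and let $p\cdot w^n=p$ in $\overline\Delta$. If $w$ acts with rank at most one, then $p\cdot w=p$. Otherwise $w$ involves only the identity map, the maps $\iota$ and $\overline a$, and their inverses. Each of $\iota$ and $\overline a$ leads from $Q$ to $Q'$, so their total exponent in $w^n$, and hence in $w$, is zero. Thus $p$ and $p\cdot w$ are both in $Q$ or both in $Q'$. Forget the primes, replace $\overline a$ by $a$ and delete the remaining letters. This turns the walk into a closed walk in $\Delta$ whose label is an $n$th power. By \eqref{eq:aper}, the vertices $p$ and $p\cdot w$ agree up to a prime, so they are equal.
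\end{proof}

\begin{theorem}\label{th:complexity}\mbox{}
\begin{enumerate}
\item It is decidable whether a finite monoid divides a finite aperiodic inverse monoid. This problem is PSPACE-complete.
\item It is decidable whether a finite monoid divides $\mathcal{POI}_n$ for some $n$. This problem is NP-hard and belongs to $\Pi_2^p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two problems are the membership problems for $\AI$ and $\POI$, and we check the conditions of Theorem \ref{th:main}. Condition (C1) can be tested, and the $\R$-classes computed, in polynomial time.

The graph $\Lambda(u)$ depends only on the list $b_1,\dots,b_k$ of transition edges, where $k<|M|$. A list of edges of the Cayley graph arises in this way exactly when each $b_i$ joins distinct $\R$-classes, $b_1$ starts in the $\R$-class of $1$, and $b_{i+1}$ starts in the $\R$-class where $b_i$ ends. The value $[u]$ is non-regular exactly when the last $\R$-class contains no idempotent. Furthermore, the image of a morphism is determined up to isomorphism by the partition of the vertices into its fibres. By (K1), condition (C3) therefore says the following: for every list ending in a non-regular $\R$-class there is a partition of the vertices of the associated graph whose quotient belongs to $\K$ and is not strongly connected. The lists, partitions and quotients have polynomial size.

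(1) By Theorem \ref{th:known}(1), aperiodicity can be tested in polynomial space. We can run through all regular $\R$-classes, lists and partitions in polynomial space too. So the problem is in PSPACE. It is PSPACE-hard by Theorem \ref{th:known}(1) and Lemma \ref{lem:hm}(1).

(2) Orderability is witnessed by a linear order, which can be checked in polynomial time. So (C2) and (C3) together say that, for every list, there exist a partition and linear orders passing a polynomial time test. Hence the problem is in $\Pi_2^p$. Given an instance of the problem in Theorem \ref{th:known}(2), introduce for each triple $(p,q,r)$ a letter acting by $p\mapsto q$, $q\mapsto r$. This letter preserves a linear order exactly when $q$ lies between $p$ and $r$. So orderability is NP-hard, and Lemma \ref{lem:hm}(2) completes the proof.
\end{proof}

\begin{remark}
The corresponding pseudovarieties of semigroups are decidable as well. Adjoining a new identity element to an aperiodic inverse semigroup gives an aperiodic inverse monoid, and adjoining one to $\mathcal{POI}_n$ gives a submonoid of $\mathcal{POI}_{n+1}$. So a finite semigroup belongs to one of these pseudovarieties if and only if the monoid obtained by adjoining a new identity element belongs to $\AI$ or $\POI$, respectively.
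\end{remark}

\begin{remark}
Lemma \ref{lem:loop} depends on the triviality of subgroups. Our results therefore do not settle the membership problem for divisors of inverse monoids whose subgroups lie in a given proper non-trivial pseudovariety of groups. Nor do they settle Pin's problem, which concerns order-preserving transformations that need not be injective.
\end{remark}

\end{document}
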